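\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}. (\emph{#2})\ }

\begin{document}

\title[The site, shape and energy of a martensitic nucleus]{The site, the shape and the exact energy of a martensitic nucleus in a smooth specimen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal elastic and interfacial energy of an inclusion of fixed volume in a smooth specimen with free boundary. We work in linearised elasticity, with arbitrary anisotropic moduli, a transformation strain with two habit planes, and in any dimension. When the inclusion is large compared with the interfacial length and too small to feel the curvature of the boundary, we determine the minimal energy asymptotically, including its constant, and we characterise all almost minimisers. They consist of a single layer attached to the boundary at a point where a habit plane is tangent. The layer has an elliptic footprint and a universal profile, which in two dimensions is a stretched cycloid. The same holds in the model without gauge invariance, where the scaling law in a half-space is due to Tribuzio and Zemas.
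\end{abstract}

\maketitle

\section{Introduction}

A martensitic transformation begins when a small region of the product phase forms inside the parent phase. This \emph{nucleus} pays for its interface and for its elastic misfit with the surrounding crystal. The least total cost at a given volume measures the energy barrier of the transformation. One would like to know where in a specimen the cheapest nucleus forms, what it looks like, and how much it costs.

The ansatz-free theory of these questions has mostly produced \emph{scaling laws}. A scaling law cannot distinguish between two shapes, or two sites, whose energies differ by a bounded factor. In this paper we answer the three questions to leading order for a two-well model in a general smooth specimen. No assumption is made on the shape, the diameter or the number of components of the inclusion.

\subsection{Variational theory of nucleation}
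In the variational theory of martensite \cite{BJ,Kh}, a single variant with transformation strain $F$ in a specimen $\Omega\subset\R^d$ leads to the problem
\begin{equation}\label{eq:intro}
E_\eps(V):=\inf\Big\{\int_\Omega W(\nabla u-\chi F)\dd x+\eps|D\chi|(\Omega)\colon\ \int_\Omega\chi\dd x=V\Big\}.
\end{equation}
Here $u$ is the displacement, $\chi\in\{0,1\}$ marks the martensite, $W$ is a quadratic form, and $\eps>0$ is the interfacial energy per unit area. We take $F$ of rank one, so that the two phases can meet without stress along certain \emph{habit planes}. Two earlier results are our starting point.

\smallskip
\noindent\emph{Nucleation in the bulk.} For $\Omega=\R^d$ and $W(A)=|A^\sym|^2$, Kn\"upfer and Kohn \cite{KK} proved that
\begin{equation}\label{eq:KK}
E_\eps(V)\sim\eps^{\frac{d}{2d-1}}V^{\frac{2d-2}{2d-1}}\qquad\text{for }V\geq\eps^d .
\end{equation}

\noindent\emph{Nucleation in a half-space.} For the simplified energy $W(A)=|A|^2$, Tribuzio and Zemas \cite{TZ} showed that \eqref{eq:KK} persists in a half-space unless its boundary is the habit plane. In that case the energy drops to the order $\eps^{\frac{2d}{3d-1}}V^{\frac{3d-3}{3d-1}}$. Their proof of this case reflects the problem to a three-well problem from \cite{RT}.

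\smallskip
\noindent\emph{Description of the main result.} In a half-space the favourable orientation is exceptional. In a bounded smooth specimen, however, every habit plane is tangent to the boundary somewhere. Theorem \ref{thm:main} shows that these points govern nucleation. For every bounded $C^2$ domain, every positive definite elasticity tensor, and $\eps^d\ll V\ll\eps^{(d+1)/4}$,
\[
E_\eps(V)=(1+o(1))\,\kappa_d\,q^{\frac1{3d-1}}\,\eps^{\frac{2d}{3d-1}}V^{\frac{3d-3}{3d-1}} .
\]
The constant $\kappa_d$ depends only on the dimension, and $q$ is an explicit determinant built from $W$ and $F$. Every almost minimiser differs by a set of volume $o(V)$ from an explicit cap sitting at such a point. In particular, nucleation in this regime is always heterogeneous.

The proof has two parts. First, the Saint-Venant compatibility conditions force the martensite into thin layers along portions of the boundary that are almost parallel to a habit plane. The estimates must be uniform in the orientation of the boundary, and we use no reflection or extension. This reduces \eqref{eq:intro} to a family of thin-layer problems, indexed by the residual tilt between the boundary and the habit plane.

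Second, we solve this family. It is not a problem for a single height function. The martensite may split into several sheets, or leave the surface and follow the habit plane, and both options can lower the elastic energy. We exclude them, for all tilts at once, by a calibration.

\subsection{Relations to the literature}
Scaling laws for nucleation are also known for the cubic-to-tetragonal transformation, in the bulk \cite{KKO} and at corners \cite{BG}, and for a planar frame-indifferent two-well model \cite{AKKR}. The role of faces, edges and corners is studied through quasiconvexity at the boundary in \cite{BK}. For the influence of the domain on scaling laws for microstructures, see \cite{CM,GRTZ}.

The closest result on limit shapes that we know is due to Kn\"upfer and Stantejsky \cite{KS}. They obtain a $\Gamma$-limit for the cross-sectional area of large magnetic domains in $\R^2$ and $\R^3$, assuming that the rescaled supports stay bounded. We are not aware of a published exact constant or limit shape for elastic nucleation at a boundary.

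Several ingredients of the proof are borrowed. The length scales of the layer are those of \cite{TZ}. The combination of a local estimate with a covering goes back to \cite{KK}. The splitting into clusters is the concentration-compactness method of Lions \cite{Li}, and the level-set argument in Section \ref{sec:layer} is in the style of Talenti \cite{Ta}.

\smallskip
\emph{Plan of the paper.} Section \ref{sec:setting} contains the model and the main result. In Section \ref{sec:elastic} we prove two local estimates involving the elastic energy. The thin-layer problem is solved in Section \ref{sec:layer}, and the theorem is proved in Section \ref{sec:proof}. Two elementary computations are deferred to Appendix \ref{app}.

\subsection{Notation and preliminaries}
Throughout, $d\geq2$ and
\[
n:=d-1,\qquad \alpha:=\frac{3d-3}{3d-1},\qquad c_n:=\frac{n}{2d}.
\]
We write $x=(x',x_d)$, $\nabla=(\nabla',\partial_d)$ and $\R^d_+=\{x_d>0\}$. The symmetric part of $a\otimes b$ is $a\odot b$. Lebesgue measure is denoted by $|\cdot|$, and $\omega_n$ is the volume of the unit ball of $\R^n$. Quadratic forms are identified with symmetric matrices. For $BV$ functions, slicing and the coarea formula we refer to \cite{AFP}. Constants $C$ may depend on $d$, $W$, $F$ and the energy bound \eqref{eq:bound} below.

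\section{Setting and statement of the main result}\label{sec:setting}

Let $F=a\otimes\nu$ with $a\neq0$ and $|\nu|=1$. We treat two models.
\begin{itemize}
\item[(E)] \emph{Linearised elasticity.} $W(A)=\mathbb{C}A^\sym:A^\sym$, where $\mathbb C$ is any tensor that is positive definite on symmetric matrices, and $a$ is not parallel to $\nu$. We set $(a_1,\nu_1):=(a,\nu)$ and $(a_2,\nu_2):=(|a|\nu,a/|a|)$. Then $F^\sym=a_i\odot\nu_i$, and there are two habit planes $\nu_1^\perp$, $\nu_2^\perp$.
\item[(G)] \emph{No gauge invariance,} as in \cite{TZ}. $W(A)=|A|^2$. We set $(a_1,\nu_1):=(a,\nu)$, and $\nu_1^\perp$ is the only habit plane.
\end{itemize}
For $(u,\chi)\in H^1(\Omega;\R^d)\times BV(\Omega;\{0,1\})$ let $\E_\eps(u,\chi)$ be the energy in \eqref{eq:intro}, and let $M:=\{\chi=1\}$. To each habit plane we associate the quadratic form
\begin{equation}\label{eq:Q}
Q_i(w):=\min_{c\in\R^d}W(a_i\otimes w+c\otimes\nu_i),\qquad w\in\nu_i^\perp .
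\end{equation}
It is positive definite. In (G) it equals $|a|^2|w|^2$. In (E) the tangential part $a_i'$ of $a_i$ is nonzero, so $a_i'\odot w\neq0$ for $w\ne0$.

Let $\psi$ be the positive radial solution of
\begin{equation}\label{eq:psi}
-\Delta\psi=\psi^{-1/3}\ \text{ in }B_1\subset\R^n,\qquad\psi=0\ \text{ on }\partial B_1,
\end{equation}
constructed in Lemma \ref{lem:psi}. We extend it by zero and let $\beta:=|\psi'(1)|$ be its slope at the boundary. Define
\begin{equation}\label{eq:profile}
h_R(x'):=\Big(\frac{3R}{2\beta}\,\psi\Big(\frac{x'}R\Big)\Big)^{2/3},\qquad
\kappa_d:=\frac{3d-1}{2d}\,\omega_{n}\Big(\int_{\R^n}h_1\Big)^{-\alpha}.
\end{equation}
The \emph{cap} belonging to the $i$-th habit plane is
\[
\mathcal C_i(\eps,V):=\big\{x'+t\nu_i\colon x'\in\nu_i^\perp,\ 0<t<\eps^{1/3}h_R(Q_i^{-1/2}x')\big\},
\]
where $R$ is chosen so that its volume is $V$.

\begin{theorem}[\bf Site, shape and energy of the nucleus]\label{thm:main}
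Assume {\rm(E)} or {\rm(G)}. Let $\Omega$ be a bounded $C^2$ domain, or a half-space bounded by a habit plane, with inner unit normal $\xi$. Let $I$ be the set of those $i$ for which the habit plane $\nu_i^\perp$ is parallel to a tangent plane of $\partial\Omega$, and let $q:=\min_{i\in I}\det Q_i$. Let $\eps_j,V_j>0$ satisfy
\begin{equation}\label{eq:regime}
\eps_j^{-d}V_j\to\infty\qquad\text{and, if $\Omega$ is bounded,}\qquad\eps_j^{-\frac{d+1}4}V_j\to0 .
\end{equation}
\begin{itemize}
\item[(i)] As $j\to\infty$,
\[
E_{\eps_j}(V_j)=(1+o(1))\,\kappa_d\,q^{\frac1{3d-1}}\,\eps_j^{\frac{2d}{3d-1}}V_j^{\frac{3d-3}{3d-1}} .
\]
\item[(ii)] Suppose that $|M_j|=V_j$ and $\E_{\eps_j}(u_j,\chi_j)=(1+o(1))E_{\eps_j}(V_j)$. Then, along a subsequence, there are $i\in I$ with $\det Q_i=q$, a sign $\pm$, and points $x_j\in\partial\Omega$ such that
\[
\big|M_j\,\triangle\,\big(x_j\pm\mathcal C_i(\eps_j,V_j)\big)\big|=o(V_j),\qquad
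|\xi(x_j)\mp\nu_i|=o\Big((\eps_j^{d}/V_j)^{\frac1{3d-1}}\Big).
\]
\end{itemize}
\end{theorem}

For bounded $\Omega$ the set $I$ contains all habit planes, as one sees from supporting hyperplanes. Hence the leading-order energy does not depend on the specimen. The angle in (ii) is small compared with the aspect ratio of the cap.

\begin{remark}
(a) For $d=2$ the profile solves $h_1(h_1')^2=1-h_1/h_1(0)$ with $h_1(0)=(2/\pi)^{2/3}$. It is a stretched arch of a cycloid, and $\kappa_2=\frac52(\frac23)^{3/5}(\frac\pi2)^{2/5}$. In every dimension the thickness vanishes at the rim like the distance to the power $2/3$.

(b) For a simple shear ($a\perp\nu$) in an isotropic three-dimensional body with Poisson ratio $\nu_P$, the footprint is an ellipse elongated in the direction of shear. Its axis ratio is $\sqrt{2/(1-\nu_P)}$.

(c) The upper restriction in \eqref{eq:regime} is needed. If $\Omega$ is a ball, cutting off a piece along a habit plane costs no elastic energy and gives $E_\eps(V)\leq C\eps V^{\frac{d-1}{d+1}}$. This is of lower order than (i) once $V\gg\eps^{(d+1)/4}$.

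(d) The construction in Subsection \ref{sec:upper} leaves the austenite unstrained. The theorem therefore also holds if the austenite has its own elastic energy $W_0\geq W$.

(e) We do not treat frame-indifferent energies, specimens with edges, or the case $a\parallel\nu$ in linearised elasticity, where $Q_1=0$.
\end{remark}

The change of variables $x\mapsto x/\eps$, $u\mapsto u/\eps$ divides the energy and the volume by $\eps^d$. So from now on $\eps=1$, we write $\E:=\E_1$, and the domains are $\Omega_j=\eps_j^{-1}\Omega$. We usually omit the index $j$. The width, thickness and aspect ratio of the nucleus will be of order
\begin{equation}\label{eq:scales}
L:=V^{\frac3{3d-1}},\quad H:=V^{\frac2{3d-1}},\quad\delta:=\frac HL,\qquad\text{so that}\quad V=HL^n,\quad H\delta^2=1 .
\end{equation}
The domains satisfy an interior and exterior ball condition with a radius $\rho\sim\eps_j^{-1}$, where $\rho=\infty$ for a half-space. Thus, for $\bar x\in\partial\Omega_j$ and $\ell\ll\rho$, the set $\partial\Omega_j\cap B_\ell(\bar x)$ is a graph of small slope over the tangent plane, and
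\begin{equation}\label{eq:flat}
\{(x-\bar x)\cdot\xi(\bar x)>\ell^2/\rho\}\ \subset\ \Omega_j\ \subset\ \{(x-\bar x)\cdot\xi(\bar x)>-\ell^2/\rho\}\qquad\text{in }B_\ell(\bar x).
\end{equation}
Condition \eqref{eq:regime} becomes
\begin{equation}\label{eq:regime2}
V\to\infty,\qquad L^2/\rho=o(H),
\end{equation}
and (i) states that $L^{-n}E_1(V)\to\kappa_dq^{1/(3d-1)}$. For the lower bound it suffices to consider sequences with
\begin{equation}\label{eq:bound}
|M|=V,\qquad\E(u,\chi)\leq CL^n .
\end{equation}

\section{Lower bounds for the elastic energy}\label{sec:elastic}

Let $A:=(\nabla u-\chi F)^\sym$ in case (E), and $A:=\nabla u-\chi F$ in case (G). The elastic energy controls $\|A\|_{L^2}^2$. In case (G) we let $\nu_2$ denote an arbitrary fixed unit vector not parallel to $\nu_1$. All estimates of this section come from the following identity.

\begin{lemma}\label{lem:compat}
For unit vectors $\tau\perp\nu_1$ and $\sigma\perp\nu_2$, the distribution $\partial_\tau\partial_\sigma\chi$ is a linear combination of second derivatives of the entries of $A$, with constant coefficients bounded by $C$.
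\end{lemma}

\begin{proof}
In case (G) we first multiply $u$, $F$ and $A$ by a rotation taking $a$ to $|a|\nu_2$. In both cases $G:=(\nabla u)^\sym$ then equals $\chi|a|\,\nu_1\odot\nu_2+A^\sym$. Insert this into the compatibility condition
\[
\partial_\sigma^2(\tau\cdot G\tau)+\partial_\tau^2(\sigma\cdot G\sigma)=2\partial_\tau\partial_\sigma(\tau\cdot G\sigma).
\]
The only term containing $\chi$ is $|a|(\tau\cdot\nu_2)(\sigma\cdot\nu_1)\partial_\tau\partial_\sigma\chi$. Since $\nu_1$ and $\nu_2$ are not parallel, $\nu_1^\perp$ has a basis of vectors with $\tau\cdot\nu_2\ne0$, and $\nu_2^\perp$ has a basis of vectors with $\sigma\cdot\nu_1\neq0$. The claim follows by bilinearity.
\end{proof}

The first estimate will prevent the martensite from being scattered in small pieces.

\begin{proposition}\label{prop:local}
Let $0<r_0\leq\ell$, and let $\Sigma$ be an open half-space with $U^*:=\Sigma\cap B_{4\ell}(x_0)\subset\Omega$. Then, uniformly in the position and orientation of $\Sigma$,
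\[
|M\cap\Sigma\cap B_\ell(x_0)|\leq C\Big(r_0|D\chi|(U^*)+\frac{\ell^2}{r_0^2}\|A\|^2_{L^2(U^*)}+\frac{|M\cap U^*|^2}{r_0\ell^{n}}\Big).
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the inner normal of $\Sigma$, and put $U:=\Sigma\cap B_\ell(x_0)$ and $v:=|M\cap U^*|$. Let $\varrho$ be a standard mollifier translated so that it is supported in $B_{1/2}(\xi)$. For $r\leq\ell$ set
\[
\chi_r(x):=\int\chi(x+rz)\varrho(z)\dd z .
\]
For $x\in\Sigma\cap B_{2\ell}(x_0)$ this involves only values of $\chi$ in the convex set $U^*$. We have
\begin{equation}\label{eq:ends}
\|\chi-\chi_{r_0}\|_{L^2(U)}^2\leq Cr_0|D\chi|(U^*),\qquad\|\chi_\ell\|^2_{L^2(U)}\leq C\ell^{-d}v^2\leq \frac{Cv^2}{r_0\ell^n}.
\end{equation}

Fix a basis $\tau_1,\dots,\tau_d$ of unit vectors, each orthogonal to $\nu_1$ or to $\nu_2$, and write $z=\sum_kz^k\tau_k$. Then
\[
\partial_r\chi_r=\sum_kf_k,\qquad f_k(x):=\partial_{\tau_k}\int\chi(x+rz)z^k\varrho(z)\dd z .
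\]
Consider one term $f=f_k$, say with $\tau_k\perp\nu_1$. Let $P:=\{w\in\nu_2^\perp\colon|w|\leq\ell,\ w\cdot\xi\geq0\}$. This set contains an $n$-dimensional half-ball of radius $\ell$, and translations by $w\in P$ map $\Sigma$ into itself. By Lemma \ref{lem:compat},
\[
\|f(\cdot+w)-f\|_{L^2(U)}\leq C\ell r^{-2}\|A\|_{L^2(U^*)}\qquad\text{for }w\in P .
\]
Let $\bar f$ be the average of $f(\cdot+w)$ over $w\in P$. Since $|f(x)|\leq Cr^{-d-1}|M\cap U^*\cap B_{2r}(x)|$, we have on $U$
\[
|\bar f|\leq Cr^{-d-1}(r/\ell)^nv=Cr^{-2}\ell^{-n}v,\qquad\|\bar f\|_{L^1(U)}\leq Cr^{-1}v .
\]
Therefore
\[
\|\partial_r\chi_r\|_{L^2(U)}\leq C\big(\ell r^{-2}\|A\|_{L^2(U^*)}+r^{-3/2}\ell^{-n/2}v\big).
\]
Integrate over $r\in(r_0,\ell)$ and use \eqref{eq:ends}. The claim follows because $|M\cap U|=\|\chi\|_{L^2(U)}^2$.
\end{proof}

The second estimate says that a nucleus obeying \eqref{eq:bound} cannot lie deep below the surface, nor along a badly oriented part of it.

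\begin{proposition}\label{prop:deep}
Assume \eqref{eq:bound}. Let $z_j(x):=(x-x_j)\cdot\xi_j-b_j$ with $|\xi_j|=1$ and $b_j\in\R$. Suppose that for every $K$ we have $\{z_j>0\}\cap B_{KL}(x_j)\subset\Omega_j$ when $j$ is large. Let $\vartheta_j$ be the smaller of the sines of the angles between $\xi_j$ and $\nu_1$, $\nu_2$. Then for all $K,R\geq1$ and $T>0$,
\[
\limsup_{j\to\infty}\frac{|M\cap B_{KL}(x_j)\cap\{z_j>TH\}|}{V}\leq\frac{8K}R+C_{K,R}\limsup_{j\to\infty}\min\Big\{\frac1T,\frac{\delta}{\vartheta_j}\Big\}^{1/2}.
\]
\end{proposition}

\begin{proof}
\step{1}{A test function} Choose unit vectors $\tau$, $\sigma$, one in each of the planes $\nu_1^\perp$, $\nu_2^\perp$, that maximise the scalar product with $\xi$. Label them so that $\tau\cdot\xi=\vartheta\leq\sigma\cdot\xi$. Since $\nu_1$ and $\nu_2$ are not parallel, $\sigma\cdot\xi\geq1/C$. Let
\[
f(x):=\zeta_1\Big(\frac{x-x_j}L\Big)\,\zeta_2\Big(\frac{z(x)}{TH}\Big).
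\]
Here $\zeta_1\in C_c^\infty(B_{2K};[0,1])$ equals $1$ on $B_K$, and $\zeta_2$ is smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Define
\[
\mathcal I_\tau f(x):=\int_0^{RL}f(x-s\tau)\Big(1-\frac s{RL}\Big)\dd s,\qquad
\mathcal M_\tau f(x):=\frac1{RL}\int_0^{RL}f(x-s\tau)\dd s,
\]
and likewise for $\sigma$. These operators commute, and $\partial_\tau\mathcal I_\tau=1-\mathcal M_\tau$.

Set $\varphi:=\mathcal I_\tau\mathcal I_\sigma f$. Both $\tau$ and $\sigma$ have nonnegative scalar product with $\xi$. Hence $\varphi$ is supported in $\{z>0\}\cap B_{2(K+R)L}(x_j)$, and $\varphi\in C_c^\infty(\Omega_j)$ for large $j$. Since $f\geq0$ and $\mathcal M_\tau f,\mathcal M_\sigma f\leq4K/R$,
\begin{equation}\label{eq:positive}
\partial_\tau\partial_\sigma\varphi=(1-\mathcal M_\tau)(1-\mathcal M_\sigma)f\geq f-8K/R .
\end{equation}

\step{2}{The Hessian of $\varphi$} Every derivative is a bounded combination of $\partial_\sigma$ and derivatives along $\xi^\perp$. The latter fall only on $\zeta_1$ and produce a factor $1/L$. So all second derivatives of $\varphi$ in this basis are bounded by $C_{K,R}$, except
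\[
\partial_\sigma^2\varphi=(1-\mathcal M_\sigma)\mathcal I_\tau\partial_\sigma f .
\]
Up to a bounded term, $\mathcal I_\tau\partial_\sigma f$ equals $(\sigma\cdot\xi)J$ with $J:=\mathcal I_\tau\big(\zeta_1\zeta_2'/(TH)\big)\geq0$. This function satisfies
\[
\|J\|_{L^\infty}\leq C\min\{RL/(TH),1/\vartheta\},\qquad\|J\|_{L^1}\leq C_{K,R}L^d .
\]
As $\mathcal M_\sigma$ is a contraction in $L^2$, we obtain
\[
\|\nabla^2\varphi\|^2_{L^2}\leq C_{K,R}L^d\big(1+\min\{1/(T\delta),1/\vartheta\}\big).
\]
By \eqref{eq:scales}, $L^{n+d}=\delta V^2$. Lemma \ref{lem:compat} and \eqref{eq:bound} therefore give
\[
\Big|\int\chi\,\partial_\tau\partial_\sigma\varphi\Big|^2\leq C_{K,R}V^2\big(\delta+\min\{1/T,\delta/\vartheta\}\big).
\]
Together with \eqref{eq:positive} this proves the claim.
\end{proof}

\section{The thin-layer problem}\label{sec:layer}

In this section points of $\R^d_+$ are written $(x',t)$. For $\chi\in L^1(\R^d_+;\{0,1\})$ let
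\[
m(x',t):=\int_t^\infty\chi(x',s)\dd s
\]
be the amount of martensite deeper than $t$. Given a positive definite form $Q$ on $\R^n$ and a \emph{tilt} $p\in\R^n$, set
\begin{equation}\label{eq:F}
\F_{Q,p}(\chi):=\int_{\R^d_+}Q(\nabla'm+p\chi)\dd x'\dd t+|\partial_t\chi|(\R^d_+).
\end{equation}
The value is $+\infty$ unless $\nabla'm\in L^2$ and $\partial_t\chi$ is a finite measure. For a single layer $\chi=1_{\{t<h(x')\}}$ with regular $h$ and $p=0$, this reduces to
\begin{equation}\label{eq:single}
\int_{\R^n}h\,Q(\nabla h)\dd x'+|\{h>0\}| .
\end{equation}

\begin{proposition}\label{prop:layer}
For all $Q$ and $p$, and all $\chi$ with $v:=\int\chi>0$,
\[
\F_{Q,p}(\chi)\geq\kappa_d(\det Q)^{\frac1{3d-1}}v^\alpha .
\]
Equality holds if and only if $p=0$ and $\chi$ is the indicator function of $\{0<t<h_R(Q^{-1/2}(x'-x_0'))\}$ for some $R>0$ and $x_0'\in\R^n$.
\end{proposition}

\begin{proof}
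\step{0}{Normalisation} The substitution $x'=Q^{1/2}\tilde x'$ turns $Q$ into $|\cdot|^2$ and $p$ into $Q^{1/2}p$. It divides both $\F$ and $v$ by $(\det Q)^{1/2}$. Since $(1-\alpha)/2=1/(3d-1)$, we may assume $Q=|\cdot|^2$, and also that $\F:=\F_{Q,p}(\chi)$ is finite. In this proof $\nabla$ acts on $x'$.

Let $g_R:=\frac23h_R^{3/2}=R\psi(\cdot/R)/\beta$. By Lemma \ref{lem:psi},
\begin{equation}\label{eq:capenergy}
\int h_R|\nabla h_R|^2=\int|\nabla g_R|^2=c_n\omega_nR^n,\qquad\int h_R=R^{\frac{3n+2}3}\int h_1 .
\end{equation}
Since $1+c_n=\frac{3d-1}{2d}$, the caps give equality when $p=0$.

\step{1}{One number for each column} For a.e.\ $x'$ let $N(x')$ be the number of jumps of $\chi(x',\cdot)$ in $(0,\infty)$, and let
\[
h(x'):=m(x',0),\qquad e(x'):=\int_0^\infty|\nabla m+p\chi|^2\dd t .
\]
Then $\F=\int(e+N)$ and $v=\int h$. Up to a null set, $\{h>0\}$ is the union of $Y:=\{N=1\}$ and $Z:=\{N\geq2\}$. In particular it has finite measure. On $Y$ the column is $\chi=1_{\{t<h\}}$.

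Each $m(\cdot,t)$ vanishes outside $\{h>0\}$. By the Poincar\'e inequality for such functions, $m\in L^2(\R^d_+)$. Define
\[
k:=\Big(3\int_0^\infty m^2\dd t\Big)^{1/3},\qquad g:=\tfrac23k^{3/2}=\tfrac2{\sqrt3}\|m(x',\cdot)\|_{L^2(0,\infty)},\qquad b:=\sqrt k\,p .
\]
Then $g\in H^1(\R^n)$ and $\{g>0\}=\{h>0\}$. Because $m\geq(h-t)_+$, we have $k\geq h$, with equality on $Y$. Put $\tau:=h/k\in(0,1]$ on $\{g>0\}$. We claim that
\begin{equation}\label{eq:columns}
e=|\nabla g+b|^2\ \text{ a.e.\ on }Y,\qquad e\geq\tfrac34|\nabla g+\tau^2b|^2\ \text{ a.e.\ on }Z .
\end{equation}
For a.e.\ $t>0$, the Sobolev functions $m(\cdot,t)$ and $(k-t)_+$ agree on $Y$, and so their gradients agree a.e.\ on $Y$. There $\nabla m+p\chi=1_{\{t<k\}}(k^{-1/2}\nabla g+p)$, which gives the first claim. For the second, $\chi=-\partial_tm$ yields $\int_0^\infty m\chi\dd t=h^2/2$. Hence
\[
\int_0^\infty m\,(\nabla m+p\chi)\dd t=\tfrac34g\nabla g+\tfrac12h^2p=\tfrac34g\,(\nabla g+\tau^2b).
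\]
Now use the Cauchy--Schwarz inequality and $\int_0^\infty m^2\dd t=\frac34g^2$.

\step{2}{A pointwise inequality} Let $\mu>0$, to be chosen in Step 4. Define $\theta\in(0,1]$, $\gamma$ and $\lambda$ by
\begin{equation}\label{eq:theta}
\frac{|p|^2}{\mu}=\frac{2(1-\theta)}{\theta^4},\qquad\gamma:=\theta^{3/2},\qquad\lambda:=\gamma^2=\theta^3 .
\end{equation}
Thus $\theta=1$ exactly when $p=0$, and $\lambda|b|^2=\frac{2(1-\theta)}\theta\mu k$. We claim that a.e.\ on $\{g>0\}$, for all $s\in[0,1]$,
\begin{equation}\label{eq:pointwise}
e+N-\mu h\ \geq\ 1-s^2+2\gamma s|\nabla g|+2\lambda\,b\cdot\nabla g-\mu\theta k .
\end{equation}
Moreover, the inequality is strict on $Z$, and it is strict on $Y$ if $p\neq0$.

Let $\Theta$ be the left-hand side minus the right-hand side. Choose a vector $\sigma$ with $|\sigma|=\gamma s$ and $\sigma\cdot\nabla g=\gamma s|\nabla g|$, and let $\zeta:=\sigma+\lambda b$.

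On $Y$ we have $e\geq2\zeta\cdot(\nabla g+b)-|\zeta|^2$ by \eqref{eq:columns}. Therefore
\begin{align*}
\Theta&\geq s^2+2\zeta\cdot b-|\zeta|^2-(1-\theta)\mu k\\
&=(1-\lambda)\big(s^2+2\sigma\cdot b+\lambda|b|^2\big)+\lambda|b|^2-(1-\theta)\mu k\ \geq\ (1-\theta)\Big(\frac2\theta-1\Big)\mu k ,
\end{align*}
since $s^2+2\sigma\cdot b+\lambda|b|^2\geq(s-\gamma|b|)^2$. This proves the claims on $Y$.

On $Z$ we have $e\geq2\zeta\cdot(\nabla g+\tau^2b)-\frac43|\zeta|^2$ and $N\geq2$. Therefore
\[
\Theta\geq1+s^2-\tfrac43\lambda s^2+2\big(\tau^2-\tfrac43\lambda\big)\sigma\cdot b+\big(2\tau^2-\tfrac43\lambda\big)\lambda|b|^2+(\theta-\tau)\mu k .
\]
If $p=0$, this is at least $1-s^2/3>0$. If $p\neq0$, use $1\geq s^2$ and $|\sigma\cdot b|\leq\gamma s|b|$, and minimise the resulting quadratic polynomial over $s\in\R$. This gives
\begin{align*}
\big(2-\tfrac43\lambda\big)\Theta&\geq\big(2-\tfrac43\lambda\big)(\theta-\tau)\mu k
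+\Big[\big(2-\tfrac43\lambda\big)\big(2\tau^2-\tfrac43\lambda\big)-\big(\tau^2-\tfrac43\lambda\big)^2\Big]\lambda|b|^2\\
&=\mu k\Big[\big(2-\tfrac43\theta^3\big)(\theta-\tau)+\frac{2(1-\theta)}\theta\big(4\tau^2-\tau^4-\tfrac83\theta^3\big)\Big].
\end{align*}
The last bracket is positive by Lemma \ref{lem:poly}.

\step{3}{Level sets} Define $R$ and $r(l)$ by $|\{g>0\}|=\omega_nR^n$ and $|\{g>l\}|=\omega_nr(l)^n$. By Lemma \ref{lem:psi}, $S(r):=|\psi'(r/R)|/\beta$ increases from $0$ to $1$ on $[0,R]$. We choose
\[
s(x'):=S\big(r(g(x'))\big)
\]
and claim that
\begin{equation}\label{eq:levels}
\int_{\{g>0\}}s^2\leq c_n\omega_nR^n,\qquad\int_{\{g>0\}}s|\nabla g|\geq c_n\omega_nR^n\Big(\frac{\int k}{\int h_R}\Big)^{3/2}.
\end{equation}
Let $g^*$ be the symmetric decreasing rearrangement of $g$. Since $r(g^*(x'))\leq|x'|$, the first integral is at most $\int_{B_R}S(|x'|)^2=\int|\nabla g_R|^2$, and \eqref{eq:capenergy} applies.

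For the second, write $\psi_R:=\psi(\cdot/R)$. Equation \eqref{eq:psi} gives
\[
n\omega_nr^{n-1}S(r)=\frac1{\beta R}\int_{B_r}\psi_R^{-1/3}.
\]
We use, in this order, the coarea formula, the isoperimetric inequality, Fubini's theorem and H\"older's inequality:
\begin{align*}
\int s|\nabla g|&=\int_0^\infty S(r(l))\Per(\{g>l\})\dd l\ \geq\ \frac1{\beta R}\int_0^\infty\!\!\int_{B_{r(l)}}\psi_R^{-1/3}\dd x'\dd l\\
&=\frac1{\beta R}\int_{B_R}g^*\psi_R^{-1/3}\ \geq\ \frac1{\beta R}\Big(\int g^{2/3}\Big)^{3/2}\Big(\int\psi_R^{2/3}\Big)^{-1/2}.
\end{align*}
The last expression is a constant multiple of $(\int k)^{3/2}$. By Lemma \ref{lem:psi} it equals $c_n\omega_nR^n$ when $g=g_R$. This proves \eqref{eq:levels}.

\step{4}{The inequality} Set
\[
y:=\Big(\frac v{\int h_R}\Big)^{3/2},\qquad\mu:=\frac{3c_n\omega_nR^ny}v,\qquad\tilde v:=\theta\int k .
\]
Note that $y$ and $\mu$ depend only on $R$ and $v$, so that $\theta$ is well defined by \eqref{eq:theta}. Since $k^2\in W^{1,1}(\R^n)$, the term $2b\cdot\nabla g=p\cdot\nabla(k^2)$ has integral zero. Integrating \eqref{eq:pointwise} over $\{g>0\}$ and using \eqref{eq:levels}, we get
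\[
\F\geq(1-c_n)\omega_nR^n+2c_n\omega_nR^ny\,(\tilde v/v)^{3/2}-\mu(\tilde v-v).
\]
By convexity, $(\tilde v/v)^{3/2}\geq1+\frac32(\tilde v-v)/v$. With our choice of $\mu$, and by the weighted arithmetic-geometric mean inequality,
\begin{equation}\label{eq:final}
\F\geq\omega_nR^n(1-c_n+2c_ny)\geq(1+c_n)\,\omega_nR^n\,y^{\frac{2c_n}{1+c_n}}=\kappa_dv^\alpha .
\end{equation}
The last equality follows from $\frac{2c_n}{1+c_n}=\frac{2n}{3n+2}$ and \eqref{eq:capenergy}.

\step{5}{Equality} Suppose that $\F=\kappa_dv^\alpha$. The strictness in Step 2 forces $p=0$ and $|Z|=0$, and \eqref{eq:final} forces $y=1$. Hence $\chi=1_{\{t<k\}}$, $\int g^{2/3}=\int g_R^{2/3}$, and
\[
\int|\nabla g|^2=\F-\omega_nR^n=\int|\nabla g_R|^2 .
\]
Equality must also hold in the isoperimetric inequality in Step 3, so almost every nonempty superlevel set of $g$ is a ball. After a translation, $\{g>0\}=B_R$ up to a null set, and $g\in H^1_0(B_R)$.

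Now $-\Delta g_R$ is a positive multiple of $g_R^{-1/3}$. By concavity,
\[
\int_{B_R}g_R^{-1/3}(g-g_R)\geq\tfrac32\int_{B_R}\big(g^{2/3}-g_R^{2/3}\big)=0 .
\]
Thus $\int|\nabla g|^2\geq\int|\nabla g_R|^2+\int|\nabla(g-g_R)|^2$, and so $g=g_R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The lower bound}\label{sec:lower}
Consider a sequence satisfying \eqref{eq:regime2} and \eqref{eq:bound}. We first pass to a subsequence along which $L^{-n}\E(u,\chi)$ converges. Further subsequences, including diagonal ones, are taken without relabelling.

\step{1}{The covering argument} Fix $\eta\in(0,1)$ and let $r_0:=\eta H$, $\ell:=\eta^2L$. Cover $\Omega_j$ by balls $B_\ell(y_k)$ with $y_k\in\Omega_j$, such that the balls $B^k:=B_{4\ell}(y_k)$ have overlap bounded by a dimensional constant.

If $B^k\subset\Omega_j$, let $\Sigma_k$ be any half-space containing $B^k$. Otherwise pick $\bar x\in\partial\Omega_j\cap B^k$ and let
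\[
\Sigma_k:=\{(x-\bar x)\cdot\xi(\bar x)>t_0\},\qquad t_0:=64\ell^2/\rho=o(H).
\]
By \eqref{eq:flat}, $\Sigma_k\cap B^k\subset\Omega_j$. A line parallel to $\xi(\bar x)$ that meets $(\Omega_j\cap B_\ell(y_k))\setminus\Sigma_k$ does so in a set of length at most $2t_0$. It meets $\Omega_j\cap B^k$ in an interval of length at least $\ell$, on which $\chi$ is at most its variation plus its mean. Hence
\[
\big|(M\cap B_\ell(y_k))\setminus\Sigma_k\big|\leq2t_0\big(|D\chi|(\Omega_j\cap B^k)+\ell^{-1}|M\cap B^k|\big).
\]
The sum of these terms over $k$ is $o(V)$.

Call $k$ \emph{light} if $|M\cap B^k|\leq\eta^{2d}V$. We sum Proposition \ref{prop:local} over the light indices and use \eqref{eq:scales} and \eqref{eq:bound}. The volume of $M$ in the corresponding balls $B_\ell(y_k)$ is at most
\[
C\Big(\eta HL^n+\eta^2\delta^{-2}L^n+\frac{\eta^{2d}V^2}{\eta^{2n+1}V}\Big)+o(V)\leq C\eta V+o(V).
\]
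At most $C\eta^{-2d}$ indices are not light. So a number of balls of radius $L$ that depends only on $\eta$ covers $M$, up to a volume $C\eta V+o(V)$.

Applying this with $\eta=\frac12,\frac13,\dots$ gives countably many sequences of centres. Along a diagonal subsequence, the distance between any two of them, divided by $L$, converges in $[0,\infty]$. We identify sequences at distance $O(L)$ and keep one from each class. This yields points $x_j^l\in\Omega_j$ with
\begin{equation}\label{eq:clusters}
\frac{|x_j^l-x_j^{l'}|}L\to\infty\ \ (l\neq l'),\qquad v_l:=\lim_{K\to\infty}\lim_{j\to\infty}\frac{|M\cap B_{KL}(x_j^l)|}V,\qquad\sum_lv_l=1 .
\end{equation}
We discard the indices with $v_l=0$. In Steps 2--4 we fix $l$ and write $x_j:=x_j^l$.

\step{2}{The site} Suppose that $\dist(x_j,\partial\Omega_j)/L\to\infty$. Apply Proposition \ref{prop:deep} with $T=1$, $b_j=-(K+1)L$, and a fixed $\xi_j$ parallel to neither $\nu_1$ nor $\nu_2$. Letting $R\to\infty$ gives $v_l=0$, a contradiction. So the distance is $O(L)$, and we may assume $x_j\in\partial\Omega_j$.

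Let $\xi_j:=\xi(x_j)$ and $b_j:=(HL^2/\rho)^{1/2}=o(H)$. By \eqref{eq:flat} and \eqref{eq:regime2}, Proposition \ref{prop:deep} applies with these choices. Also,
\[
|\Omega_j\cap B_{KL}(x_j)\cap\{z_j\leq TH\}|\leq CK^n(T+o(1))V .
\]
If $\vartheta_j/\delta\to\infty$, then letting $R\to\infty$ and $T\to0$ again gives $v_l=0$. Hence $|\xi_j\mp\nu_i|=O(\delta)$ for some $i$ and some sign. In case (G) we must have $i=1$, because the argument can be repeated with a different auxiliary vector $\nu_2$. In all cases $i\in I$.

Replace $(a_i,\nu_i)$ by $\pm(a_i,\nu_i)$, which does not change $Q_i$, and choose coordinates in which $\nu_i=e_d$. We may assume that $-\xi_j'/\delta\to p\in\R^n$. Extend $\chi$ and $A$ by zero outside $\Omega_j$ and set
\[
\chi_j^\sharp(x):=\chi\big(x_j+(Lx',Hx_d)\big),\qquad A_j^\sharp(x):=\delta^{-1}A\big(x_j+(Lx',Hx_d)\big).
\]
By \eqref{eq:flat} and \eqref{eq:regime2}, the rescaled boundaries converge locally uniformly to the boundary of
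\[
\Sigma_p:=\{x_d>p\cdot x'\}.
\]
Finally, letting first $T\to\infty$ and then $R\to\infty$ in Proposition \ref{prop:deep} gives, for every $K$,
\begin{equation}\label{eq:tight}
\lim_{T\to\infty}\limsup_{j\to\infty}V^{-1}|M\cap B_{KL}(x_j)\cap\{z_j>TH\}|=0 .
\end{equation}

\step{3}{Compactness} We show that $(\chi^\sharp_j)$ is precompact in $L^1_{\rm loc}(\Sigma_p)$. Let $U\subset\Sigma_p$ be compact, and let $U_j$ be the corresponding set in the original variables, so that $|U_j|\leq C_UV$. Let $\eta,\eta'>0$ be small. By the perimeter bound, a vertical translation by at most $\eta'H$ changes $\chi$ by at most $C\eta'V$ in $L^1(U_j)$.

For horizontal translations, let $\chi_r$ be the standard mollification of $\chi$ at scale $r=\eta H$. Near $U_j$ it differs from $\chi$ by at most $C\eta V$ in $L^1$. For $w\in e_d^\perp$ with $|w|\leq\eta'L$, let $f:=\chi_r(\cdot+w)-\chi_r$. Fix a vector $\sigma$ in the other one of the planes $\nu_1^\perp$, $\nu_2^\perp$, with $\sigma\cdot e_d=1$. For $x\in U_j$ and $T\geq1$,
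\[
|f(x)|\leq\frac1{TH}\int_0^{TH}|f(x+s\sigma)|\dd s+\int_0^{TH}|\partial_\sigma f(x+s\sigma)|\dd s .
\]
For large $j$, all points involved correspond to a fixed compact subset of $\Sigma_p$.

A line in direction $\sigma$ meets $U_j$ in length at most $C_UH$. So the first term has integral at most $C_UV/T$ over $U_j$. By Lemma \ref{lem:compat}, the integral of the second term is at most
\[
C|U_j|^{1/2}\,TH\,|w|\,r^{-2}\|A\|_{L^2}\leq C_UT\eta'\eta^{-2}V .
\]
Altogether,
\[
\|\chi(\cdot+w)-\chi\|_{L^1(U_j)}\leq C_U\big(\eta+T^{-1}+T\eta'\eta^{-2}\big)V .
\]
Choosing first $\eta$ and $T$, and then $\eta'$, we obtain precompactness from the Kolmogorov--Riesz theorem.

Thus $\chi_j^\sharp\to\chi^l$ in $L^1_{\rm loc}(\Sigma_p)$, where $\chi^l$ takes values in $\{0,1\}$. Since $0\le\chi_j^\sharp\leq1$ and the boundaries converge, the convergence holds on all bounded sets if we put $\chi^l=0$ outside $\Sigma_p$. By \eqref{eq:tight}, $\int\chi^l=v_l$.

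\step{4}{The limit of the strain} Since $H\delta^2=1$, we have $\int W(A_j^\sharp)=L^{-n}\int_{\Omega_j}W(A)$. So $A_j^\sharp\rightharpoonup A^l$ weakly in $L^2$. Let $m(x):=\int_{x_d}^\infty\chi^l(x',s)\dd s$ on $\Sigma_p$, and write $a$ for $a_i$.

In case (E), the strain $G=(\nabla u)^\sym=\chi\,a\odot e_d+A$ satisfies, for $\iota,k<d$,
\[
\partial_d^2G_{\iota k}+\partial_\iota\partial_kG_{dd}=\partial_d(\partial_\iota G_{kd}+\partial_kG_{\iota d}).
\]
We write this in the rescaled variables and multiply by $LH$. Because $a\odot e_d$ has no tangential block, the first term becomes $\partial_d^2(A_j^\sharp)_{\iota k}$. The second term acquires a factor $\delta$. On the right-hand side, $G_{kd}$ converges to $\chi^la_k/2$ in $L^1_{\rm loc}$. Let $A'$ be the tangential block of $A^l$. Since $\chi^l=-\partial_dm$, the limit equation is
\[
\partial_d^2\big(A'+a'\odot\nabla'm\big)=0\qquad\text{in }\Sigma_p .
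\]
So the distribution in brackets is affine in $x_d$. Test it with a function in $C_c^\infty(\R^n)$. For large $x_d$ we get an affine function of $x_d$ that is the sum of an $L^2$ function and a function tending to zero. It must vanish, and hence $A'=-a'\odot\nabla'm$.

In case (G), the same argument applied to $\partial_d\partial_ku=\partial_k\partial_du$ gives $A^le_k=-a\,\partial_km$ for $k<d$.

In both cases $\nabla'm\in L^2(\Sigma_p)$, and $W(A^l)\geq Q_i(\nabla'm)$ by \eqref{eq:Q}.

\step{5}{Conclusion} On each open set, the variation $|\partial_d\chi_j^\sharp|$ is at most $L^{-n}$ times $|D\chi|$ of the corresponding set. By \eqref{eq:clusters}, bounded rescaled sets belonging to different indices $l$ are eventually disjoint. We write $i_l$, $p_l$, $m_l$ for the objects attached to the $l$-th cluster. Lower semicontinuity gives
\[
\lim_{j\to\infty}L^{-n}\E(u,\chi)\geq\sum_l\Big(\int_{\Sigma_{p_l}}Q_{i_l}(\nabla'm_l)+|\partial_d\chi^l|(\Sigma_{p_l})\Big).
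\]
The substitution $t=x_d-p_l\cdot x'$ turns the $l$-th term into the functional $\F_{Q_{i_l},p_l}$ of \eqref{eq:F}. By Proposition \ref{prop:layer}, and since $\alpha<1$ and $\sum_lv_l=1$,
\begin{equation}\label{eq:lower}
\lim_{j\to\infty}L^{-n}\E(u,\chi)\geq\kappa_d\sum_l(\det Q_{i_l})^{\frac1{3d-1}}v_l^\alpha\geq\kappa_d\,q^{\frac1{3d-1}} .
\end{equation}

\subsection{The upper bound}\label{sec:upper}
Choose $i\in I$ with $\det Q_i=q$, and a boundary point with inner normal $\pm\nu_i$. As before, we may assume that this point is the origin and that the inner normal is $\nu_i=e_d$. We write $a$ for $a_i$. Let $w\mapsto c(w)$ be a linear map with
\[
W(-a\otimes w+c(w)\otimes e_d)=Q_i(w).
\]

Let $h\in C_c^\infty(\R^n)$ satisfy $h\geq0$ and $\int h=1$. Choose $K$ such that $h$ is supported in $B_{K/2}$, and let $t_0:=K^2L^2/\rho=o(H)$. In $\Omega_j\cap B_{KL}$ we set
\[
\phi(x):=\big(Hh(x'/L)-t_0-x_d\big)_+,\qquad\chi:=1_{\{\phi>0\}},\qquad u:=-\phi\,\big(a+\delta\,c(\nabla h(x'/L))\big).
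\]
By \eqref{eq:flat}, $\phi$ vanishes in $\Omega_j\cap B_{KL}$ wherever $h(x'/L)=0$, and it vanishes for $x_d>H\max h$. So we can extend $u$ and $\chi$ by zero to $\Omega_j$.

The column of $M$ over $x'$ has height between $Hh(x'/L)-2t_0$ and $Hh(x'/L)$. Hence $|M|=(1+o(1))V$. After multiplying $h$ by a factor $1+o(1)$, we have $|M|=V$. The interface is part of a graph of slope $O(\delta)$ over $\{h(\cdot/L)>0\}$. Outside $M$ we have $\nabla u=0$, and in $M$
\[
\nabla u-a\otimes e_d=\delta\big(-a\otimes\nabla h+c(\nabla h)\otimes e_d\big)+O(\delta^2).
\]
Using $H\delta^2=1$, we obtain
\[
\limsup_{j\to\infty}L^{-n}E_1(V)\leq\int h\,Q_i(\nabla h)+|\{h>0\}| ,
\]
which is \eqref{eq:single}.

Let $h_*:=h_R(Q_i^{-1/2}\cdot)$, with $R$ chosen so that $\int h_*=1$. This function is smooth where it is positive. Take $h$ proportional to $\Phi(h_*)$, where $\Phi$ is smooth and vanishes near $0$, $0\leq\Phi'\leq1$, and $\Phi$ is uniformly close to the identity. The value of \eqref{eq:single} at $\Phi(h_*)$ is at most its value at $h_*$, and the normalising factor is close to $1$. By the equality case of Proposition \ref{prop:layer},
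\[
\limsup_{j\to\infty}L^{-n}E_1(V)\leq\kappa_dq^{\frac1{3d-1}} .
\]
Together with \eqref{eq:lower}, this proves (i).

\subsection{The shape of almost minimisers}
A sequence as in (ii) satisfies \eqref{eq:bound}, and all inequalities in Step 5 of Subsection \ref{sec:lower} are then equalities. Since $\alpha<1$, there is only one cluster. It has $v_l=1$ and $\det Q_{i_l}=q$. By Proposition \ref{prop:layer}, its tilt is $p=0$, which means that $|\xi(x_j)\mp\nu_i|=o(\delta)$. Moreover, $\chi^l$ is the indicator function of a horizontal translate, by some $x_0'$, of the cap of unit volume.

The functions $\chi_j^\sharp$ and $\chi^l$ all have integral $1$, so the local convergence holds in $L^1(\R^d)$. Replace $x_j$ by the nearby boundary point with horizontal coordinate $x_j'+Lx_0'$. By \eqref{eq:regime2}, this changes its height by $o(H)$ and the normal by $O(L/\rho)=o(\delta)$.

Finally, $h_{LR}(Lx')=Hh_R(x')$. So the map $x\mapsto(Lx',Hx_d)$ takes the cap of unit volume to the cap of volume $V$. Since $\delta=V^{-1/(3d-1)}$, returning to the original variables gives (ii).\qed

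\appendix
\section{Two elementary computations}\label{app}

\begin{lemma}\label{lem:psi}
Problem \eqref{eq:psi} has a positive radial solution $\psi\in C^\infty(B_1)\cap C^1(\overline{B_1})$ for which $|\psi'|$ is strictly increasing on $[0,1]$. With $\beta=|\psi'(1)|$,
\[
\int_{B_1}|\nabla\psi|^2=\int_{B_1}\psi^{2/3}=c_n\omega_n\beta^2 .
\]
\end{lemma}

\begin{proof}
Solve $(r^{n-1}\Psi')'=-r^{n-1}\Psi^{-1/3}$ with $\Psi(0)=1$ and $\Psi'(0)=0$, for as long as $\Psi>0$. Then $-n\Psi'(r)/r$ is the mean of $\Psi^{-1/3}$ over $B_r$. This mean is increasing in $r$ and at least $1$. So $|\Psi'|$ increases strictly, and $\Psi$ reaches zero at a finite radius $r_*$. The quantity $(\Psi')^2+3\Psi^{2/3}$ is nonincreasing, so $\Psi'$ stays bounded. Set $\psi(x'):=r_*^{-3/2}\Psi(r_*|x'|)$.

Testing \eqref{eq:psi} with $\psi$ gives the first equality. For the second, integrate
\[
\frac{\rm d}{{\rm d}r}\Big[r^n\Big(\tfrac12(\psi')^2+\tfrac32\psi^{2/3}\Big)\Big]=r^{n-1}\Big(\big(1-\tfrac n2\big)(\psi')^2+\tfrac{3n}2\psi^{2/3}\Big)
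\]
over $(0,1)$. This gives $n\omega_n\beta^2/2=(n+1)\int_{B_1}\psi^{2/3}$.
\end{proof}

\begin{lemma}\label{lem:poly}
For $0<\theta<1$ and $0\leq\tau\leq1$,
\[
\big(2-\tfrac43\theta^3\big)(\theta-\tau)+\frac{2(1-\theta)}\theta\big(4\tau^2-\tau^4-\tfrac83\theta^3\big)>0 .
\]
\end{lemma}

\begin{proof}
Put $y:=1-\theta$ and $x:=\tau-\theta\leq y$. Since $4\tau^2-\tau^4\geq3\tau^2$, the expression is at least
\[
P(x):=\frac{6y}\theta x^2+\Lambda x+\frac{2y\theta(1+8y)}3,\qquad\Lambda:=8y+4y^2-\tfrac43y^3-\tfrac23 .
\]

Suppose that $\Lambda<0$. Since $\Lambda\geq8y-\frac23$, we have $y<\frac1{12}$ and $\Lambda x\geq-\frac23y$. Also $\theta(1+8y)=1+7y-8y^2>1$. Hence $P(x)>0$.

Suppose that $\Lambda\geq0$. The discriminant of $P$ is $\Lambda^2-16y^2(1+8y)$. So it suffices to show that
\[
\Delta(y):=4y\sqrt{1+8y}-8y-4y^2+\tfrac23>0 .
\]
By concavity, $\sqrt{1+8y}\geq1+\frac83y$ on $[0,\frac38]$ and $\sqrt{1+8y}\geq\frac15(7+8y)$ on $[\frac38,1]$. On the first interval, $\Delta\geq\frac13(20y^2-12y+2)>0$. On the second, $\Delta\geq\frac23-\frac{12}5y(1-y)\geq\frac23-\frac35>0$.
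\end{proof}

\end{document}
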